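\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{injthm}{Theorem \ref{thm:inj}}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\MCG}{\mathrm{MCG}}

\title[Distance three and Goeritz groups]{Bridge decompositions of distance three have finite Goeritz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bridge decomposition of a link in a closed orientable $3$-manifold has finite Goeritz group whenever its distance is at least $3$. This lowers the bound $6$ of Iguchi and Koda to the optimal value.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Heegaard splitting} $M=V^+\cup_\Sigma V^-$ presents a closed orientable $3$-manifold as a union of two handlebodies. If $\Sigma$ has genus $g$ and a link $L$ meets each handlebody in $n$ trivial arcs, then $(M,L;\Sigma)$ is called a \emph{bridge decomposition}, or a \emph{$(g,n)$-decomposition}. We allow $n=0$. Following Hempel \cite{Hem}, one measures its complexity by the \emph{distance}, in the curve graph of $\Sigma-L$, between the curves that bound disks in $V^+-L$ and those that bound disks in $V^--L$.

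The symmetries of the decomposition form its \emph{Goeritz group} $\mathcal G(M,L;\Sigma)$. For Heegaard splittings, Namazi \cite{Nam} proved that this group is finite when the distance is large. Johnson \cite{Joh} showed that distance $4$ suffices and asked about distance $3$; finiteness in that case has been announced by Zou \cite{Zou}. For bridge spheres of links in $S^3$, Hirose, Iguchi, Kin and Koda \cite{HIKK} obtained the uniform constant $3796$. Iguchi and Koda \cite{IK} then proved finiteness for distance at least $6$ in general, and at least $5$ for bridge spheres. We determine the optimal constant.

\begin{theorem}\label{thm:main}
Let $g,n\ge0$ and $(g,n)\neq(0,0),(0,1),(0,2),(1,0),(1,1)$. Every $(g,n)$-decomposition of distance at least $3$ has finite Goeritz group. For each such $(g,n)$ there is a $(g,n)$-decomposition of distance $2$ whose Goeritz group is infinite.
\end{theorem}

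The new content is the case $n>0$. Our proof also covers $n=0$, and does not use \cite{Zou}. The examples come from the open book construction of Johnson and Rubinstein \cite{JR}. Most of the work goes into the following statement.

\begin{injthm}
If the distance of $(M,L;\Sigma)$ is at least $3$, then the natural homomorphism $\eta:\mathcal G(M,L;\Sigma)\to\MCG(M,L)$ is injective.
\end{injthm}

Iguchi and Koda proved this assuming that the disks and once-punctured disks on the two sides are at distance at least $4$. Like Johnson, they follow an isotopy of $\Sigma$ through Rubinstein--Scharlemann graphics \cite{RS} until one sweep-out stops spanning the other. At that moment they find a path of length three in the curve graph. We borrow the idea of comparing the moving surface with a fixed sweep-out, but replace spanning by a condition on the part of the surface that lies below a single level. A parity argument in a two-parameter family produces a level with three saddles of prescribed kinds. These saddles give a path of length two.

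Section~\ref{sec:prelim} contains definitions and criteria for a curve to be disjoint from a disk. In Section~\ref{sec:sweep} we study how a surface passes through the levels of a sweep-out. Theorem~\ref{thm:inj} is proved in Section~\ref{sec:bound}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We work in the smooth category, with $(g,n)$ as in Theorem~\ref{thm:main}. For $Z\subset M$ we put $Z_L=Z-L$. The points of $\Sigma\cap L$ are the \emph{punctures}.

\subsection{Distance}
A \emph{curve} is a simple closed curve in $\Sigma_L$. It is \emph{trivial} if it bounds an unpunctured disk in $\Sigma$, \emph{peripheral} if it bounds a once-punctured disk, and \emph{essential} otherwise. An essential curve that bounds a disk in $V^\pm_L$ is a \emph{compressing curve} of $V^\pm$. The curve graph has the isotopy classes of essential curves as vertices, and its edges are given by disjointness. The distance of $(M,L;\Sigma)$ is the distance in this graph between the two sets of compressing curves.

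An essential curve is \emph{$V^\pm$-separable} if it can be isotoped off some compressing curve of $V^\pm$. It is \emph{doubly separable} if this holds for both signs. Distance at least $3$ means that
\begin{center}\emph{no curve is doubly separable.}\end{center}
We assume this everywhere except in the examples at the end of the paper.

\subsection{Goeritz groups}
Let $\MCG(M,L)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of $(M,L)$. The Goeritz group is defined in the same way for the triple $(M,V^+,L)$, and $\eta$ forgets $V^+$. Restriction to $\Sigma$ embeds the Goeritz group in the mapping class group of $\Sigma_L$.

\subsection{Separable curves}
A pair of pants in $\Sigma_L$ is \emph{essential} if none of its boundary curves is trivial. We regard a once-punctured annulus as a pair of pants.

\begin{lemma}\label{lem:sep}
Let $V$ be $V^+$ or $V^-$.
\begin{enumerate}
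\item An essential curve meeting a compressing curve of $V$ at most once is $V$-separable.
\item Let $N\subset\Sigma$ be a twice-punctured disk, or an annulus with at most one puncture, with essential boundary. If $N$ meets a compressing curve of $V$ in at most one arc, then some boundary curve of $N$ is $V$-separable.
\item Let $c$ be essential and not $V$-separable. Every homotopy in $V_L$ from $c$ to a curve disjoint from $c$ can be deformed, relative to its ends, into $\Sigma_L$. In particular the two curves are isotopic.
\item Let $\Pi$ and $R$ be essential pairs of pants with disjoint interiors and a common boundary curve $c$ as in (3). Let $\theta:\Pi\to R$ be a homeomorphism that preserves $c$ and is homotopic in $V_L$ to the inclusion. Then every essential arc in $\Pi$ with both ends on $c$ is completed by an arc in $R$ to a compressing curve of $V$. Moreover, there is no second common boundary curve, preserved by $\theta$, on which the homotopy can be deformed into $\Sigma_L$.
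\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the curves meet once, the boundary of a neighborhood of their union is a compressing curve.

(2) If $N$ is an annulus, one of its boundary curves meets the compressing curve at most once. If $N$ is a disk, we may assume that the arc separates its punctures. Compress $V$ along the given disk. The result consists of trivial tangles, and since $(g,n)\ne(0,2),(1,1)$, one of them has a compressing curve. The two halves of $N$ and the two scars of the compression form two once-punctured disks. This curve can be isotoped off them, and so off $N$.

(3) Otherwise the annulus theorem \cite[VIII.13]{Jac} gives an embedded incompressible annulus $A\subset V_L$ with the same boundary that is not parallel into $\Sigma_L$. A compressing disk meeting $A$ minimally meets it in spanning arcs. An outermost subdisk boundary-compresses $A$ to a compressing disk that misses $c$, a contradiction.

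(4) By (3), after changing $\theta$ by an isotopy and by twists along $c$, the homotopy is stationary on $c$. For an arc $b$ as in the statement, $b\cup\theta(b)$ is then essential and null-homotopic in $V_L$. Given a second boundary curve $c'$ as described, we can make the homotopy stationary on $c'$ too. An arc $b$ from $c$ to $c'$ then gives a compressing curve $b\cup\theta(b)$ that meets $c$ once, contrary to (1).
\end{proof}

\begin{definition}
A \emph{window} is a once-punctured annulus $R\subset\Sigma$ with essential boundary curves $w^+$ and $w^-$ such that $w^\pm$ is $V^\pm$-separable.
\end{definition}

Thus $w^\pm$ is not $V^\mp$-separable. Neither boundary curve of a window is compressing on either side, so by the loop theorem a window is $\pi_1$-injective in both $V^+_L$ and $V^-_L$.

\begin{lemma}\label{lem:window}
Let $R$ be a window. Let $\lambda$ be an arc outside $R$ that runs from $\partial R$ either to $\partial R$ or to a curve $\gamma$ disjoint from $R$. Suppose that a neighborhood $\Pi$ of $\lambda$ and the curves it meets is an essential pair of pants. Then there are no compressing curves $E^+$ of $V^+$ and $E^-$ of $V^-$, both disjoint from $\lambda$ and $\gamma$, such that $E^\pm\cap R$ is a single arc with both ends on $w^\mp$.
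\end{lemma}

\begin{proof}
Suppose that $E^\pm$ exist, and first let $\lambda$ join $w^+$ to $w^-$. Join the ends of $\lambda$ by an arc in $R$. By twisting along $w^-$ we can make this arc meet $E^+$ at most once. By twisting along $w^+$, which does not affect this, we can make it meet $E^-$ at most once. Its union with $\lambda$ is doubly separable by Lemma~\ref{lem:sep}(1).

Otherwise we may assume by symmetry that $\lambda$ meets $w^+$ and not $w^-$. The other two boundary curves of $\Pi$ miss $E^+$, and together they meet $E^-$ twice. So one of them, $z$, meets $E^-$ at most once. If $z$ is essential, it is doubly separable. If $z$ is peripheral, it misses $E^-$. As before, there is then an arc from the puncture surrounded by $z$ to the puncture of $R$ that meets each of $E^\pm$ at most once. The boundary of its neighborhood is doubly separable by Lemma~\ref{lem:sep}(2).
\end{proof}

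\section{Sweep-outs}\label{sec:sweep}

Fix a sweep-out $f:M\to[-1,1]$ of $(M,L;\Sigma)$. Thus $f^{-1}(\pm1)$ are spines, with one univalent vertex on each bridge. We identify $f^{-1}(-1,1)$ with $\Sigma\times(-1,1)$ so that $f$ is the second coordinate and $L$ is vertical.

Fix $s_0\in(-1,1)$ and put $\iota(x)=(x,s_0)$. In this section all embeddings $e:\Sigma\to M$, including those occurring in isotopies, agree with $\iota$ near the punctures and meet $L$ nowhere else. To apply $3$-manifold theory we delete a thin tube around $L$. A once-punctured disk then becomes an annulus with fixed boundary.

\subsection{States and moves}
A \emph{state} is a pair $O=(e,s)$, where $s\in(s_0,1)$ is a regular value of $h=f\circ e$. We write $P=f^{-1}(s)$, identify $P$ with $\Sigma$ by projection, and write $V^\pm$ for its two sides.

The components of $h^{-1}(s)$ are the \emph{circles} of $O$. They cut the domain $\Sigma$ into \emph{lower} and \emph{upper pieces}. The words trivial, peripheral and essential describe a circle as a curve in the domain. Its image in $P$ is its \emph{trace}.

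Passing a saddle $\sigma$ of $h$ just below or just above $s$ is a \emph{downward} or \emph{upward move}, with result $O-\sigma$ or $O+\sigma$. The move is guided by a small bigon, lying in $V^-$ or $V^+$ respectively, with interior disjoint from $e(\Sigma)\cup P$. Its sides are $e(\lambda)$ and $\delta\subset P$, where $\lambda$ is an arc through $\sigma$. Different saddles have disjoint bigons.

The circles that meet $\lambda$ are the \emph{old} circles of the move, and surgery along $\lambda$ gives the \emph{new} ones. Let $\Gamma$ be the union of $\lambda$ and the old circles, and let $\Gamma^P$ be the union of $\delta$ and their traces. The old and new circles cobound a pair of pants $\Pi\supset\Gamma$, and their traces cobound a pair of pants $\Pi^P\supset\Gamma^P$. The bigon determines a homeomorphism $\Pi\to\Pi^P$, the \emph{trace map}. Note that the circles before and after a move can be made disjoint, and so can their traces.

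Coorient $e(\Sigma)$ as $\Sigma$ is cooriented towards $V^+$. A downward move is \emph{positive} or \emph{negative} according to the side of $e(\Sigma)$ on which its bigon lies. The sign depends only on the saddle. If moves of opposite signs share an old circle, then their arcs $\delta$ lie on opposite sides of its trace.

\subsection{Good states}
A piece is \emph{thick} if its fundamental group has non-cyclic image in $\pi_1(\Sigma_L)$. Let $F$ be the union of the thick lower pieces, and let $F^\circ$ be $F$ minus a thin collar of its boundary. The closures of the components of $\Sigma-F$ are the \emph{gaps}.

\begin{definition}
A state is \emph{small} if each gap is
\begin{itemize}
\item a disk with at most one puncture,
\item an annulus whose core is null-homotopic in neither $V^+_L$ nor $V^-_L$, or
\item a window,
\end{itemize}
and at most one gap is a window. It is \emph{good} if it is small and there is an isotopy from $e$ to $\iota$ that keeps $F^\circ$ in $\Int V^-$. An \emph{exit} is a downward move from a good state to a state that is not small.
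\end{definition}

A state is small as soon as its upper pieces lie in a disjoint union of surfaces of the listed kinds, with at most one window. Both properties are invariant under deformations through states. For fixed $e$, the surface $F$ grows with $s$, which gives
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{a state above a small state is small;}\\
\text{a small state below a good state is good.}
\end{gathered}
\end{equation}

A move is \emph{null} if $\Pi$ has a trivial boundary circle. A null downward move with $\lambda\subset F$ is of one of three kinds:
\begin{enumerate}
\item[(n1)] $\lambda$ has both ends on one circle, and a new circle is trivial;
\item[(n2)] $\lambda$ joins a trivial circle to a different circle;
\item[(n3)] $\lambda$ has both ends on a trivial circle, and the new circles are non-trivial.
\end{enumerate}
The first two do not change the gaps, up to isotopy and unpunctured disks. The third adds an annulus.

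Let $O$ be good. After an ambient isotopy supported in $\Int V^-$, we may assume that $e=\iota$ on $F^\circ$ and that $e$ is isotopic to $\iota$ relative to $F^\circ$. Put
\[
Y=\Sigma-\Int F^\circ,\qquad X=M-L-\iota(F^\circ),\qquad X^-=X\cap V^-.
\]
We identify the components of $Y$ with the gaps. The surface $\iota(Y)$ cuts $X$ into two \emph{parts} $W^+$ and $W^-$, which are copies of $V^+_L$ and $V^-_L$. It cuts $X^-$ into two parts, $W^-$ and the collar $C=\Sigma_L\times[s_0,s]$.

The gaps are $\pi_1$-injective in every part. Hence $X$ and $X^-$ are irreducible, the parts are $\pi_1$-injective in them, and the components of $e(Y)$ are $\pi_1$-injective in $X$.

Each circle $\gamma\subset\partial F$ has a \emph{leg}, the annulus of $e(F-\Int F^\circ)$ ending at it. We call $\gamma$ \emph{straight} if its leg can be deformed into $C$ within $X^-$, relative to its boundary. A straight circle is isotopic to its trace.

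\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item Take a homotopy in $X^-$ between two maps of a connected graph, each with image in one part. Either it can be deformed, relative to its ends, into a single part, or each end is homotopic within its part into $\iota(Y)$.
\item Let the gap $R$ be a window. Every homotopy in $X$ from $\iota|_R$ to a map into $W^+$ can be deformed into $W^+$. The group $H=\pi_1(\iota(R))$ is its own normalizer in $\pi_1(X)$.
\item A singular annulus in $C$ with homotopically non-trivial boundary curves in $\iota(Y)$ can be deformed into $\iota(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Bass--Serre trees of the two decompositions \cite{SW}. In (1), the group of the graph fixes two vertices, one for each end of the homotopy. Either they coincide, or it fixes an edge at each of them.

For (2) it suffices to show that $H$ fixes only one edge. The other gaps have cyclic groups, so a second fixed edge would give $H\subset aHa^{-1}$, with $a\notin H$, in one of the free groups $\pi_1(W^\pm)$. But a finitely generated subgroup of a free group is not properly contained in a conjugate of itself. Moreover $H$ has finite index in its normalizer there, and the index is one because $H$ has rank two.

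Statement (3) holds because all components of $F$ are thick.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $O$ be good.
\begin{enumerate}
\item A circle with trivial trace is trivial. The trace of a trivial circle of $O$, or of a higher state, is trivial or a compressing curve of $V^+$. A trivial circle of $\partial F$ has trivial trace.
\item The trace of a circle $\gamma\subset\partial F$ is homotopic in $\Sigma_L$ into a gap, and homotopic in $V^-_L$ to $\gamma$.
\item Suppose that $O$ has a window $R$. The trace of $w^+$ is isotopic to $w^+$. If all trivial circles of $O$ have trivial traces, then some circle of $O$ has trace isotopic to $w^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The circles lie in $Y$. Use the injectivity of $e(Y)$ and $V^+_L$ in $X$, Dehn's lemma, and the injectivity of $P_L$ in $X^-$.

(2) The leg is a homotopy from a curve in $W^-$ to a curve in $C$, so Lemma~\ref{lem:tree}(1) applies. Note that a curve homotopic into a gap is trivial, peripheral, or isotopic to a boundary curve of a gap.

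(3) The first claim follows from (2) and Lemma~\ref{lem:sep}(3). For the second, let $w^-=z_0,z_1,\dots,z_m$ be the circles in $R$ parallel to $w^-$, in order. Consecutive ones cobound a piece which is an annulus with trivial holes, so their traces are homotopic in $V^+_L$ or in $X^-$. The circle $z_m$ lies on a thick piece in $R$, which is necessarily upper. By Lemma~\ref{lem:tree}(2), the trace of $z_m$ is homotopic in $V^+_L$ to $w^-$.

We claim that the trace of each $z_i$ is either
\begin{enumerate}
\item[($\alpha$)] a $V^-$-separable boundary curve of a gap, or
\item[($\beta$)] homotopic in $V^+_L$ to a peripheral curve.
\end{enumerate}
For $z_0$ this follows from (2) and Lemma~\ref{lem:sep}(3). If the trace changes across a lower piece, then by Lemmas~\ref{lem:tree}(1) and~\ref{lem:sep}(3) the next trace is peripheral or of type ($\alpha$). Across an upper piece, type ($\beta$) is preserved. A trace of type ($\alpha$) does not change across an upper piece, since it is not $V^+$-separable. This proves the claim.

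Finally, $w^-$ is not $V^+$-separable. So by Lemma~\ref{lem:sep}(3) the trace of $z_m$ is not of type ($\beta$), and, being of type ($\alpha$), it is isotopic to $w^-$.
\end{proof}

\subsection{Downward moves}

\begin{lemma}\label{lem:down}
Consider a downward move from a good state, with $\lambda\subset F$.
\begin{enumerate}
\item If it is a positive exit, then $\Pi$ is not homotopic into a gap, the trace map is homotopic in $\Sigma_L$ to the inclusion, and the old circles are straight.
\item If it is negative, then the trace map is homotopic in $V^-_L$ to the inclusion, and $\Pi^P$ is homotopic in $\Sigma_L$ into a gap.
\item If it is a negative exit, then one of the following holds.
\begin{enumerate}
\item[(i)] A new circle is a compressing curve of $V^-$.
\item[(ii)] There is a window $R$, the pair of pants $\Pi$ is essential, $\Pi^P$ is isotopic to $R$, and the boundary circle of $\Pi$ with trace $w^+$ is isotopic to $w^+$.
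\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\Gamma$ into $F^\circ$ and push it off $\iota(F^\circ)$ towards the bigon. It then lies in $C$ if the move is positive, and in $W^-$ if it is negative. The legs and the bigon give a homotopy in $X^-$ from this graph to $\Gamma^P$. Lemma~\ref{lem:tree}(1) now gives (2). It also gives (1), once we know that for an exit $\Pi$ is not homotopic into a gap.

Suppose that it is. An essential pair of pants disjoint from a window is not homotopic into it, so the move is null. At most it adds an annulus that is inessential or parallel to the boundary of a gap. It is therefore not an exit.

(3) If the exit is null, it is of kind (n3), and the new circle $z$ is a compressing curve of $V^+$ or $V^-$. Suppose that $z$ does not compress in $V^-$. By (2) it is homotopic in $V^-_L$ to a peripheral curve or to a boundary curve of a gap, and it is not isotopic to that curve. By Lemma~\ref{lem:sep}(3) it is doubly separable, which is impossible. So (i) holds.

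Now let $\Pi$ be essential. If $\Pi$ is not $\pi_1$-injective in $V^-_L$, then one of its boundary circles compresses, and this circle must be new. Otherwise $\Pi^P$ is essential, and by (2) it is isotopic to a window. The last statement of (ii) follows from Lemma~\ref{lem:sep}(3).
\end{proof}

\begin{lemma}\label{lem:square}
Let $\sigma_1$ be a positive and $\sigma_2$ a negative downward move from a good state $O$. If neither is an exit, then $O-\sigma_1-\sigma_2$ is small.
\end{lemma}

\begin{proof}
We may assume that both arcs lie in $F$. We first show that $\sigma_2$ is null. Otherwise $\Pi_2$ is an essential pair of pants in a gap of $O-\sigma_2$, so that gap is a window and $\Pi_2$ is $\pi_1$-injective in $V^-_L$. By Lemma~\ref{lem:down}(2), $O$ has a window as well. It lies in the window of $O-\sigma_2$ and is disjoint from $\Pi_2$, which is absurd.

Call one of the two moves \emph{harmless} if it is of kind (n1), or if it is of kind (n2) for a trivial circle that the other arc does not meet. If one move is harmless, then up to isotopy and unpunctured disks the gaps of $O-\sigma_1-\sigma_2$ are those of $O$ or of the result of the other move, and we are done. So we may assume that $\lambda_2$ meets a trivial circle $\gamma$.

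Suppose that $\lambda_1$ misses $\gamma$. Then $\sigma_2$ is harmless, or it adds an annulus disjoint from the gaps of $O-\sigma_1$. This annulus is inessential or incompressible on both sides, because $O-\sigma_2$ is small. Again we are done.

Suppose that $\lambda_1$ meets $\gamma$. The trace of $\gamma$ bounds a disk in $P_L$. One of $\delta_1,\delta_2$ lies inside this disk and the other outside. All circles of the inside move have trivial traces, so they are trivial by Lemma~\ref{lem:trace}(1). If the inside move has a second old circle, the outside arc does not meet it. Hence the inside move is harmless.
\end{proof}

\subsection{Upward moves}
We keep the notation $F^\circ,Y,X$ for a good state $O$.

\begin{lemma}\label{lem:pocket}
Let $e'$ be isotopic to $\iota$ relative to $F^\circ$, and let $Y'$ be a union of gaps with $e'(Y')\subset\Int V^-$. Then some isotopy from $e'$ to $\iota$ fixes $F^\circ$ and keeps $Y'$ in $\Int V^-$.
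\end{lemma}

\begin{proof}
Treat the gaps $Y_0$ one at a time, beginning with those in $Y'$. By Waldhausen \cite[Proposition 5.4]{Wal}, $e'(Y_0)$ can be carried to $\iota(Y_0)$ by ambient isotopies across product regions in $X$, each bounded by subsurfaces of these two surfaces. Such a region misses the gaps already treated, since they are disjoint from both surfaces and reach $\partial X$.

If $Y_0\subset Y'$, the region also misses $V^+$. Otherwise it would contain $V^+_L$, and $\pi_1(W^+)$ would fix an edge of the Bass--Serre tree. This is impossible because its rank $g+n$ exceeds that of every gap.

At the end, the two parametrizations of $\iota(Y_0)$ are homotopic in $X$ relative to the boundary. By $\pi_1$-injectivity they are isotopic in $\iota(Y_0)$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $O'$ be obtained from a good state $O$ by passing one nondegenerate critical point upwards. If $O'$ is not good, then the point is a saddle and one of the following holds.
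\begin{enumerate}
\item[(a)] The trace of some trivial circle of $O$ or $O'$ is a compressing curve of $V^+$.
\item[(b)] $O$ has a window $R$, the pair of pants $\Pi$ lies in $R$ and is isotopic to it, and $\Pi^P$ is essential but not isotopic to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The state $O'$ is small by \eqref{eq:mono}. Let $F'\supset F$ be the union of its thick lower pieces. At a center, $F$ is unchanged or absorbs a disk gap, and Lemma~\ref{lem:pocket} shows that $O'$ is good.

So consider a saddle, and suppose that (a) and (b) fail. We shall isotope $e$ to $\iota$ keeping $F'$ in $V^-$, where $P$ and $V^\pm$ now refer to $O'$. The trivial circles of $O'$ have trivial traces. Remove them by innermost disk isotopies in $V^+_L$ and $X^-$. These fix $F^\circ$ and keep $F'$ in $V^-$.

Suppose that the move is null. Then $F'=F$, or $F'$ is obtained from $F$ by adding a band and possibly a non-thick piece, inside a single gap $Y_0$. With its trivial holes filled, the added part is either a collar of $\partial Y_0$ or all of $Y_0$. In the first case $F'$ can be shrunk into $F^\circ$ within $V^-$. In the second case Lemma~\ref{lem:pocket} applies. Either way $O'$ is good.

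Suppose that the move is not null. Then $\Pi$ lies in a window $R$ and is isotopic to it. The pair of pants $\Pi^P$ is homotopic to $e(\Pi)$ in $X$, so it is essential, and it is isotopic to $R$ since (b) fails. By Lemma~\ref{lem:tree}(2), the trace map is homotopic to the inclusion in $\Sigma_L$. Now $e(\Pi)$ lies just below $P$ and is parallel to $\Pi^P$. After an ambient isotopy of $V^-$ fixing $F^\circ$, we therefore have $e=\iota$ on $\Pi$.

The complement of $F^\circ\cup\Pi$ consists of disks, which contain no circles, and annuli. For each such annulus $A$, the maps $e|_A$ and $\iota|_A$ are homotopic in $X$ relative to $\partial A$. For the three annuli in $R$ this holds because the track of a point of $\Pi$, under a homotopy from $e|_R$ to $\iota|_R$, centralizes $H$ and so is null-homotopic by Lemma~\ref{lem:tree}(2).

If an annular piece can be deformed into $P$ within $V^+_L$ or $X^-$, then it is parallel into $P$. The solid torus of the parallelism contains no component of $F'$, so we can push the piece across $P$ while keeping $F'$ in $V^-$. Continue until there is no such piece. We claim that then $e(\Sigma)\subset\Int V^-$, so that Lemma~\ref{lem:pocket} finishes the proof.

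Suppose that some $e(A)$ meets $V^+$. The circles cut it into annuli lying alternately in $X^-$ and $V^+_L$, with the first and last in $X^-$. Deform those in $X^-$ so that they cross $\iota(Y)$ in as few circles as possible. By Lemma~\ref{lem:tree}(3), no resulting subannulus runs through $C$ from $\iota(Y)$ to $\iota(Y)$. None runs through $C$ from $P$ to $P$, since it could be deformed into $P$. So $\iota(Y)$ cuts the deformed annulus into subannuli lying alternately in $W^-$ and $W^+$, and each one in $W^+$ consists of an upper piece with an annulus in $C$ attached at each end.

The subannuli in $W^-$ cannot be deformed into $\iota(Y)$, by minimality. Nor can those in $W^+$, for otherwise an upper piece could be deformed into $P$. As the gaps are $\pi_1$-injective, the same holds for spanning arcs of the subannuli. By the normal form theorem for graphs of groups, a spanning arc of $e(A)$ is not homotopic into $\iota(Y)$ relative to its ends. This contradicts the homotopy from $e|_A$ to $\iota|_A$.
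\end{proof}

\section{Upper bounds for the distance}\label{sec:bound}

\begin{theorem}\label{thm:inj}
If the distance of $(M,L;\Sigma)$ is at least $3$, then the natural homomorphism $\eta:\mathcal G(M,L;\Sigma)\to\MCG(M,L)$ is injective.
\end{theorem}

We first show that a certain triple of saddles forces the distance to be at most $2$. We then find such a triple from a non-trivial element of $\ker\eta$.

\begin{lemma}\label{lem:three}
Let $O$ be a good state with a positive exit $\sigma_0$ and an upward move $\sigma_+$ such that $O+\sigma_+$ is not good.
\begin{enumerate}
\item If $O$ has no window, then some old or new circle of $\sigma_0$ is $V^+$-separable.
\item $O$ has no negative exit.
\end{enumerate}
\end{lemma}

\begin{proof}
We attach the subscript of a move to its $\lambda,\delta,\Gamma,\Pi$. By Lemma~\ref{lem:down}(1), $\Gamma_0^P$ is homotopic to $\Gamma_0$ in $\Sigma_L$, neither is homotopic into a gap, and the old circles of $\sigma_0$ are straight. To prove (2), we suppose that $\sigma_-$ is a negative exit.

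\medskip\noindent\textbf{Case A: $O$ has no window.}
By Lemma~\ref{lem:up}, the trace of a trivial circle of $O$ or $O+\sigma_+$ is a compressing curve $E^+$ of $V^+$. By Lemma~\ref{lem:down}(3), a new circle $E^-$ of $\sigma_-$ is a compressing curve of $V^-$. If an old circle of $\sigma_0$ is essential, it can be isotoped off $E^+$ and off $E^-$. This gives (1) and a contradiction in (2).

So assume that the old circles of $\sigma_0$ bound disk gaps. Let $N$ be the union of $\Pi_0$ and the disks bounded by its inessential boundary circles. Since $\sigma_0$ is an exit, $N$ is a twice-punctured disk or an annulus with at most one puncture, and its boundary is essential. The arc $\delta_0$ lies outside the disks bounded by the traces of the old circles, and the corresponding subsurface $N^P\subset P$ is isotopic to $N$.

If $E^+$ is the trace of a circle of $O$, that circle is not in $\partial F$, so $E^+$ misses $\Gamma_0^P$. Otherwise $E^+$ is a boundary curve of a neighborhood of $\Gamma_+^P$. As $\Gamma_+$ lies in one gap, it shares at most one circle with $\Gamma_0$, and $E^+$ follows the trace of that circle along a single arc. In either case $E^+$ meets $N^P$ in at most one arc, up to isotopy. Lemma~\ref{lem:sep}(2) now gives (1).

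If $\lambda_-$ meets an old circle of $\sigma_0$, then $\delta_-$ lies inside the disk bounded by its trace, because the two moves have opposite signs. So $\Gamma_-$ also shares at most one circle with $\Gamma_0$, and $E^-$ meets $N$ in at most one arc, up to isotopy. Thus $N$ has a $V^+$-separable and a $V^-$-separable boundary curve. They are not isotopic, so $N$ is a window. But then $O-\sigma_0$ is small, a contradiction.

\medskip\noindent\textbf{Case B: $O$ has a window $R$.}
We construct compressing curves $E^\pm$ as in Lemma~\ref{lem:window}.

\smallskip\noindent\emph{The curve $E^-$.} The new circles of $\sigma_-$ miss $w^+$, so they do not compress in $V^-$. Hence Lemma~\ref{lem:down}(3)(ii) holds. Enlarge $\Pi_-$ by the annulus between $w^+$ and its boundary circle parallel to $w^+$, if these differ. The trace map now gives a homeomorphism $\Pi_-\to R$ as in Lemma~\ref{lem:sep}(4), with $c=w^+$ and $V=V^-$.

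An old circle shared by $\sigma_0$ and $\sigma_-$ is straight, and its trace is a boundary curve of $\Pi_-^P$. So it is $w^+$ or $w^-$. It is not $w^-$: on that circle the homotopy in $V^-_L$ is the leg, and the last statement of Lemma~\ref{lem:sep}(4) applies.

If $w^+$ is an old circle of $\sigma_-$, there is an essential arc in $\Pi_-$ with both ends on $w^+$ that runs close to $\Gamma_--w^+$, and so misses $\Gamma_0-w^+$. If it is not, then $\Gamma_0$ misses the original $\Pi_-$ and does not lie in the added annulus, so it misses all of $\Pi_-$. In both cases Lemma~\ref{lem:sep}(4) gives a compressing curve $E^-$ of $V^-$ which meets $R$ in one arc, with both ends on $w^+$, and is disjoint from $\Gamma_0-w^+$.

\smallskip\noindent\emph{The curve $E^+$.} A circle of $O$ not in $\partial F$ has trace disjoint from $\Gamma_-^P$, hence from $w^-$ up to isotopy. Such a trace does not compress in $V^+$. By Lemma~\ref{lem:trace}, all trivial circles of $O$ have trivial traces, and some circle of $O$ has trace $w^-$. Consequently no trace of a circle of $O+\sigma_+$ compresses in $V^+$ either, and Lemma~\ref{lem:up}(b) holds.

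By Lemma~\ref{lem:tree}(2), the trace map of $\sigma_+$ is homotopic in $V^+_L$ to the inclusion. Let $u\subset P$ be the trace of the boundary circle of $\Pi_+$ that is parallel to $w^-$. It is disjoint from a copy of $w^-$, so it is isotopic to $w^-$ by Lemma~\ref{lem:sep}(3). Thus $u$ and the trace of $w^+$ cobound a copy $R^P\subset P$ of $R$. Since $\Pi_+^P$ is not isotopic to $R$, its interior is disjoint from $R^P$. Lemma~\ref{lem:sep}(4) applies to $\Pi_+^P$ and $R^P$, with $c=u$ and $V=V^+$.

An old circle shared by $\sigma_0$ and $\sigma_+$ is straight and lies in $\partial R$. As before, the last statement of Lemma~\ref{lem:sep}(4) shows that it is not $w^+$. So either $\Gamma_0^P$ misses $\Pi_+^P$, or the two moves share exactly the circle $w^-$, whose trace is then $u$. In both cases the interior of $\delta_0$ misses $\partial R^P$. It lies outside $R^P$, because $\Gamma_0^P$ is not homotopic into $R$. If $\lambda_0$ meets $w^-$, the trace of $w^-$ must be $u$, since otherwise the annulus between these two curves would contain $\Pi_+^P$.

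Choose an essential arc in $\Pi_+^P$ with both ends on $u$; if $u$ is the trace of an old circle, take it close to $\Gamma_+^P-u$. We obtain a compressing curve $E^+$ of $V^+$ which meets $R^P$ in one arc, with both ends on $u$, and is disjoint from $\Gamma_0^P-u$. An isotopy of $\Sigma_L$ carries $R^P\cup\Gamma_0^P$ to $R\cup\Gamma_0$, and we apply it to $E^+$.

\smallskip
If $\Gamma_0$ misses $\partial R$, then it misses both $E^\pm$, and an essential boundary circle of $\Pi_0$ is doubly separable. If $\Gamma_0$ meets $\partial R$, then $\Pi_0$ is essential, since moves of kinds (n1) and (n2) are not exits. This contradicts Lemma~\ref{lem:window}.
\end{proof}

Now let $[\phi]\in\ker\eta$. We may assume that $\phi(x,s)=(\phi(x),s)$ for $|s|\le3/4$. Let $\Phi_r$, $r\in[0,1]$, be an isotopy of $(M,L)$ from the identity to $\phi$.

Call an embedding $e$ \emph{$\pm$-thin} if there are two compressing curves of $V^\pm$ whose images under $f\circ e$ are disjoint. This is an open condition. Every level set then misses one of the two curves, so all essential circles are $V^\pm$-separable. In particular no gap is a window.

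\begin{lemma}\label{lem:family}
Suppose that $[\phi]\ne1$. There are levels $s_0<s_-<s_+$ and a smooth family of embeddings $e_v$, parametrized by a disk $D$ whose boundary consists of consecutive arcs $I_0,I_+,I_1,I_-$, with the following properties.
\begin{enumerate}
\item Each $e_v$ agrees with $\iota$ near the punctures. Its states are small for $s\ge s_+$ and not small for $s\le s_-$.
\item For $v\in I_\pm$, the embedding $e_v$ is $\pm$-thin.
\item For $v\in I_0$, every small state is good.
\item For $v\in I_1$, no state with $s\le s_+$ is good.
\end{enumerate}
These properties persist under small perturbations that are fixed near the punctures.
\end{lemma}

\begin{proof}
Choose small disks $\Delta\subset\Int\Delta_0$ around the punctures. For each sign choose five parallel compressing curves $m^\pm_1,\dots,m^\pm_5$ of $V^\pm$ that miss $\Delta_0$. Take a smooth path of functions $k_t:\Sigma\to[-1/2,1/2]$, $|t|\le1$, with $k_t=-1/2$ on $\Delta$ and $k_t\ge-1/4$ outside $\Delta_0$, such that $k_{\pm1}$ takes distinct constant values on $m_4^\pm$ and $m_5^\pm$. Put $j_t(x)=(x,k_t(x))$.

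For $1\le\pm t\le2$, continue $j_t$ by an isotopy that shrinks disjoint disks bounded by $m^\pm_1,m^\pm_2,m^\pm_3$ into tiny balls around points $y_1^\pm,y_2^\pm,y_3^\pm$. It is supported near those disks. For generic points, there is no $r$ at which the three values $f(\Phi_r(y_i^\pm))$ all coincide. If the balls are small enough, $\Phi_r\circ j_{\pm2}$ is therefore $\pm$-thin for every $r$.

Let $D=[-2,2]\times[0,1]$ and $e_{(t,r)}=\Phi_r\circ j_t$. Let $I_0=[-1,1]\times\{0\}$ and $I_1=[-1,1]\times\{1\}$, and let $I_\pm$ be the remaining arcs, on which $\pm t\ge1$. Then (2) holds; for $r=0,1$ it is witnessed by $m_4^\pm$ and $m_5^\pm$.

After a perturbation, each $e_v(\Sigma)$ meets the spines in a finite set. By compactness we can choose $s_\pm$ close to $\pm1$ so that, for every $v$, each of the sets $\{f\circ e_v\ge s_+\}$ and $\{f\circ e_v\le s_-\}$ lies in a union of disjoint disks with at most one puncture. Choose $s_0<s_-$. Inside a very thin tube around $L$, drag the punctures of $e_v$ along $L$ so that $e_v=\iota$ near them. Do this vertically on $I_0$, and extend over $D$, which deformation retracts to $I_0$. This gives (1) and preserves (2).

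On $I_0$ the embedding $e_v$ is the graph of a function. Deforming that function linearly to the constant $s_0$ proves (3).

Suppose that a state on $I_1$ with $s\le s_+$ is good. Since $F\ne\emptyset$, the level $s$ is well above $-1/2$, so $\partial\Delta$ lies in lower pieces. Hence each component of $F$ contains a graph $G$, disjoint from $\Delta$, that carries its image in $\pi_1(\Sigma_L)$. Outside $\Delta$ we have $e_v(x)=(\phi(x),k_t(x))$, and the dragging took place in a thin tube. So $e_v(G)$ can be pushed vertically up to $P$ without meeting $e_v(F^\circ)$ again.

As $G$ is not homotopic into a gap, Lemma~\ref{lem:tree}(1) shows that $\phi|_G$ is homotopic in $\Sigma_L$ to the inclusion. It follows that $\phi|_\Sigma$ is a product of Dehn twists about essential boundary curves of gaps. It extends over both handlebodies $V^\pm-N(L)$, possibly with twists about meridians of $L$.

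By McCullough \cite[Theorem 1]{McC}, each curve with non-zero twist bounds a disk, or cobounds an annulus with another of the twist curves, in each handlebody. By Lemma~\ref{lem:sep}(3), an essential such curve is doubly separable. Thus $\phi|_\Sigma$ is isotopic to the identity, contrary to assumption. This proves (4). All the conditions used are open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Suppose that $[\phi]\neq1$, and take the family of Lemma~\ref{lem:family}. Perturb it so that the functions $h_v=f\circ e_v$ form a generic two-parameter family over $[s_-,s_+]$, in the sense of Cerf \cite{Cer}.

The parameters at which $h_v$ is not Morse with distinct critical values form a finite graph $K\subset D$, transverse to $\partial D$. Along an edge there is one birth-death point or one coincidence of two critical values. At a vertex there are two such events at different levels, a swallowtail, a birth-death point at the level of another critical point, or three nondegenerate critical points at one level. We call the components of $D-K$ \emph{regions}.

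Let $c(v)$ be the infimum of the levels of the small states of $e_v$. By \eqref{eq:mono} this is a continuous function with values in $(s_-,s_+)$. Let $O(v)$ be the state just above $c(v)$, and put
\[
U=\{v\in D: O(v)\text{ is good}\}.
\]
By \eqref{eq:mono}, $U$ is open. It is a union of regions, edges and vertices, it contains $I_0$, and it misses $I_1$. On a region contained in $U$, the level $c(v)$ contains a single saddle, which is an exit from $O(v)$. Call the region \emph{positive} or \emph{negative} according to the sign of this exit.

\medskip\noindent\textbf{Claim.} \emph{An edge between a positive and a negative region that lies in $U$ does not end at a vertex outside $U$.}

\smallskip
On such an edge the level $c(v)$ contains two saddles, a positive one $\sigma_0$ and a negative one $\sigma_-$. The two adjacent regions correspond to the two orders in which they can be passed from $O=O(v)$. If exactly one of them were an exit from $O$, both regions would have its sign. By Lemma~\ref{lem:square}, at least one of them is an exit from $O$. So both are.

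Let $v'$ be an endpoint of the edge, and take $v$ near $v'$. The state $O(v')$ is obtained from $O$ by passing at most one further critical point upwards. If $v'\notin U$, this point is a saddle $\sigma_+$ by Lemma~\ref{lem:up}, and $O+\sigma_+$ is not good. This contradicts Lemma~\ref{lem:three}(2) and proves the claim.

\medskip
Let $Z$ be the graph formed by the edges of $K$ outside $U$, each counted once for every side on which it has a positive region. Since $U$ is open, the vertices of $Z$ lie outside $U$. Around an interior vertex outside $U$, each positive sector contributes two edge-sides. By the claim, those that do not belong to $Z$ are paired across edges with positive regions on both sides. Thus every interior vertex of $Z$ has even degree, and $Z$ has an even number of endpoints on $\partial D$.

There are no endpoints on $I_0$ or $I_1$. An endpoint on $I_-$ would give a good state with a positive exit and with an upward move to a state that is not good. By Lemma~\ref{lem:three}(1), some circle would be $V^+$-separable. It would also be $V^-$-separable by thinness. So there are no endpoints on $I_-$.

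No negative region meets $I_+$. Indeed, by Lemma~\ref{lem:down}(3) such a region would give a circle that compresses in $V^-$, and this circle would be $V^+$-separable by thinness. So along $I_+$ every region in $U$ is positive. This arc begins in $U$ and ends outside $U$, so it contains an odd number of endpoints of $Z$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The next lemma is proved by a standard argument; compare \cite{Hem,BS}.

\begin{lemma}\label{lem:finite}
If the distance is at least $3$, then $\MCG(M,L)$ is finite.
\end{lemma}

\begin{proof}
If $n=0$, then $M$ is irreducible, atoroidal and not Seifert fibered \cite{Hem}. So it is hyperbolic by geometrization, and its mapping class group is finite by Mostow rigidity and \cite{GMT}.

Let $n>0$. If $M_L$ were reducible, or some sphere met $L$ exactly once, then some essential curve would bound a disk with at most one puncture on each side \cite[Lemma 4.1]{BS}; as noted in \cite{IK}, that lemma holds for links. Such a curve is doubly separable by Lemma~\ref{lem:sep}(3).

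We claim that every sphere meeting $L$ twice bounds a ball containing an unknotted arc of $L$, and that every incompressible torus in $M_L$ is boundary parallel. Let $S$ be a counterexample, in general position with respect to $f$. It cannot lie in a trivial tangle, so it meets both spines. Its level curves therefore include compressing curves of $V^\pm$ at levels near $\pm1$. Level curves on the two sides of one critical point or puncture can be made disjoint. So at some regular level $P$, no level curve is compressing.

At this level, the curves that are trivial in $S$ are trivial in $P$, and we remove them by an isotopy. We then remove all pieces of $S$ that are parallel into $P$. The remaining pieces are annuli and once-punctured disks. By Lemma~\ref{lem:sep}(3), a level curve that is essential in $P$ would be doubly separable. Hence all level curves are peripheral in $P$, and every piece is a tube along a bridge. Then $S$ is a boundary parallel torus. This contradiction proves the claim.

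By Thurston's theorem the exterior of $L$ is hyperbolic or Seifert fibered. The group $\MCG(M,L)$ embeds in the group of mapping classes of the exterior that preserve the meridians. In the hyperbolic case this group is finite. If the exterior is a solid torus or $T^2\times I$, it is finite unless the meridian bounds a disk or the two meridians cobound an annulus, and both cases have been excluded.

In the remaining cases the exterior fibers over a planar base with at most three boundary components and cone points in total. A subgroup of finite index in its mapping class group consists of products of twists along vertical annuli joining distinct boundary tori \cite[\S25]{Jo}. A non-trivial product shears at least two boundary tori along the fiber. If it preserved the meridians, both meridians would be fibers. A vertical annulus would then give a sphere meeting two components of $L$ once each, contrary to the claim.
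\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Theorem~\ref{thm:inj} and Lemma~\ref{lem:finite}.

For the second we follow \cite{JR}. Let $S$ be a planar surface with $g+1$ boundary components and $n$ punctures, or a one-holed torus if $(g,n)=(2,0)$. Let $\psi$ be a diffeomorphism of $S$ that fixes $\partial S$ and represents a pseudo-Anosov class. Let $M$ be the open book with page $S$ and monodromy $\psi$, and let $L$ be the link swept out by the punctures. Two pages form the bridge surface of a $(g,n)$-decomposition with $V^\pm\cong S\times I$. Applying $\psi\times\mathrm{id}$ on both sides gives an element of infinite order in its Goeritz group.

The surface $S$ contains an essential arc $a$ with ends on $\partial S$, and an essential curve disjoint from $a$. The disks $a\times I$ on the two sides show that the distance is at most $2$.

By Masur and Schleimer \cite[\S12]{MS}, the arcs in which a compressing curve of $S\times I$ meets $S\times\{0\}$ and $S\times\{1\}$ are within distance $6$ in the arc complex of $S$, with the punctures regarded as holes. Disjoint compressing curves of $V^+$ and $V^-$ would therefore give an arc that $\psi$ moves a distance of at most $14$. By \cite{MM}, there is no such arc once $\psi$ is replaced by a high power. The distance is then exactly $2$.
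\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, Distance and bridge position, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{Cer} J. Cerf, La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{GMT} D. Gabai, G. R. Meyerhoff and N. Thurston, Homotopy hyperbolic $3$-manifolds are hyperbolic, Ann. of Math. \textbf{157} (2003), 335--431.

\bibitem{Hem} J. Hempel, $3$-manifolds as viewed from the curve complex, Topology \textbf{40} (2001), 631--657.

\bibitem{HIKK} S. Hirose, D. Iguchi, E. Kin and Y. Koda, Goeritz groups of bridge decompositions, Int. Math. Res. Not. (2022), no. 12, 9308--9356.

\bibitem{IK} D. Iguchi and Y. Koda, Distance and the Goeritz groups of bridge decompositions, Pacific J. Math. \textbf{315} (2021), 347--368.

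\bibitem{Jac} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Joh} J. Johnson, Mapping class groups of medium distance Heegaard splittings, Proc. Amer. Math. Soc. \textbf{138} (2010), 4529--4535.

\bibitem{JR} J. Johnson and H. Rubinstein, Mapping class groups of Heegaard splittings, J. Knot Theory Ramifications \textbf{22} (2013), 1350018.

\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MS} H. Masur and S. Schleimer, The geometry of the disk complex, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem{McC} D. McCullough, Homeomorphisms which are Dehn twists on the boundary, Algebr. Geom. Topol. \textbf{6} (2006), 1331--1340.

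\bibitem{Nam} H. Namazi, Big Heegaard distance implies finite mapping class group, Topology Appl. \textbf{154} (2007), 2939--2949.

\bibitem{RS} H. Rubinstein and M. Scharlemann, Comparing Heegaard splittings of non-Haken $3$-manifolds, Topology \textbf{35} (1996), 1005--1026.

\bibitem{SW} P. Scott and C. T. C. Wall, Topological methods in group theory, in \emph{Homological group theory}, London Math. Soc. Lecture Note Ser. 36, 1979, 137--203.

\bibitem{Wal} F. Waldhausen, On irreducible $3$-manifolds which are sufficiently large, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{Zou} Y. Zou, Finiteness of mapping class groups and Heegaard distance, preprint, arXiv:2303.02849.

\end{thebibliography}
\end{document}
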